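\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

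\begin{document}
\title[Down-up walks on convex corners]{Down-up walks on convex corners and \\ optimal mixing of the Gibbs sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The involutive walks of Britnell and Wildon move down and up a total order. We replace the total order with a convex corner, that is, a down-closed convex body in $\R^n_{\ge 0}$. We prove that the uniform measure on any convex corner satisfies approximate tensorization of entropy with constant $1+33\Delta$, where each coordinate shares constraints with at most $\Delta$ others. Hence the Gibbs sampler mixes from every starting point in $O(n(1+\Delta)\log n)$ steps. This is $O(n \log n)$ for sparse packing polytopes, and $O(n^2\log n)$ for all convex corners and all unconditional convex bodies. The factor $\Delta$ is necessary. The proof uses a transport inequality to reduce the problem to involutive walks on an interval. We then find the exact worst-case spectral gap, over all corners in all dimensions, of the polynomially weighted down-up walks. The uniform down-up walk is critical: its worst-case relaxation time has order $\log n$.
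\end{abstract}

\maketitle

\section{Introduction}

This paper is about random walks that move down and up a convex subset of $\R^n$, ordered coordinatewise. Their prototype is the involutive walk of Britnell and Wildon~\cite{BW}, which steps from $x\in[0,1]$ to $1-y$ for a random $y \le x$. Two steps of that walk amount to a down-step and then an up-step. For polynomial weights its eigenvalues are found in~\cite{BW}, using the triangular structure discovered by Ochiai, Sasada, Shirai and Tsuboi~\cite{OSST}, whose aim was to estimate the spectral gaps of systems with many coordinates. The only partial orders treated in~\cite{BW} are products of chains. We show that the one-dimensional walks control the rate of convergence on every down-closed convex body, although no exact diagonalization is available there.

In the first part we update one coordinate at a time. The resulting chain is the Gibbs sampler, or coordinate hit-and-run. We bound its mixing time with no rounding, warm start or smoothness hypothesis. In the second part we move all the coordinates at once and determine the worst possible spectral gap exactly.

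\subsubsection*{Setup}
We write $y \le x$ if $y_i \le x_i$ for each $i$. The letter $C$ denotes a positive absolute constant, not always the same one.

\begin{definition}\label{defn:corner}
A \emph{convex corner} is a compact set with non-empty interior of the form
\[ K=\{x\in\R^n_{\ge 0} : A\cdot x\le 1 \text{ for all } A\in\cA\}, \qquad \cA\subseteq \R^n_{\ge 0}. \]
It is a \emph{packing polytope} if $\cA$ is finite. Distinct indices $i$ and $j$ are \emph{neighbours}, written $i\sim j$, if $A_iA_j>0$ for some $A\in\cA$. Let $d_i$ be the number of neighbours of $i$ and let $\Delta=\max_i d_i$.
\end{definition}

The convex corners are exactly the convex bodies in $\R^n_{\ge 0}$ that contain $y$ whenever they contain $x$ and $0\le y\le x$. Examples are the fractional matching and stable set polytopes of a graph, and the chain polytope of a partial order. We always have $\Delta\le n-1$. For $x\in K$, let $\ell_i(x)$ be the greatest value that coordinate $i$ can take in $K$ when the other coordinates agree with $x$.

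\begin{definition}
The \emph{Gibbs sampler} for a probability measure $\mu$ on $K$ chooses an index $i$ with probability $\pi_i$, and resamples $x_i$ from its conditional distribution given the other coordinates. Unless we say otherwise, $\pi_i=1/n$ and $\mu$ is uniform, so the new value of $x_i$ is uniform on $[0,\ell_i(x)]$.
\end{definition}

The \emph{mixing time} $\tmix(\epsilon)$ is the least number of steps after which the chain is within $\epsilon$ of $\mu$ in total variation, from every starting point in~$K$. The \emph{relaxation time} is $\trel=1/(1-\rho)$, where $\rho$ is the norm of the transition operator on the functions in $\mathrm{L}^2(\mu)$ of mean zero. Let $f_i$ be the conditional expectation of $f$ given all coordinates except $x_i$, and set
\[ \Ent f=\mu(f\log f)-\mu(f)\log\mu(f),\qquad \cE_i(f)=\Ent f-\Ent f_i. \]
The quadratic analogue of $\cE_i$ is $\cV_i(g)=\mu\bigl((g-g_i)^2\bigr)$.

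\subsubsection*{The Gibbs sampler on a general corner}
Our main result is the following inequality. When $K$ is a box it is the classical tensorization of entropy.

\begin{theorem}\label{thm:entropy}
Let $\mu$ be the uniform measure on a convex corner. If $f\ge0$ and $f\log f$ is integrable then
\[ \Ent f\le\sum_{i=1}^n(1+33d_i)\,\cE_i(f). \]
\end{theorem}

It gives the order of the worst-case relaxation time, and of the worst-case mixing time whenever $\Delta\le n^{1-\delta}$ for a fixed $\delta>0$.

\begin{theorem}\label{thm:mixing}{\ }
\begin{enumerate}
\item On any convex corner the Gibbs sampler has $\trel\le n(1+33\Delta)$ and
\[ \tmix(\epsilon)\le Cn(1+\Delta)\log(n/\epsilon)\qquad\text{for } 0<\epsilon\le \tfrac14. \]
If instead $\pi_i\propto 1+33d_i$, then $\tmix(\epsilon)\le C(n+\sum_i d_i)\log(n/\epsilon)$.
\item For all integers $n$ and $\Delta$ with $1\le\Delta\le n/2$ there is a packing polytope with these parameters for which $\trel\ge n\Delta/36$ and $\tmix(\frac14)\ge C^{-1}n\Delta\log(n/\Delta)$.
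\end{enumerate}
\end{theorem}

If the slacks $1-A\cdot x$ are stored, the cost of updating $x_i$ is proportional to the number of constraints involving it. Thus a packing polytope with boundedly many non-zero coefficients in each row and column can be sampled in $O(n\log (n/\epsilon))$ arithmetic operations, whatever the sizes of the coefficients. Two further classes of measures reduce to Theorem~\ref{thm:mixing}. Recall that a body is \emph{unconditional} if it is invariant under changing the signs of coordinates.

\begin{corollary}\label{cor:more}{\ }
\begin{enumerate}
\item The Gibbs sampler on any unconditional convex body in $\R^n$ has $\tmix(\epsilon)\le Cn^2\log(n/\epsilon)$.
\item Theorems~\ref{thm:entropy} and~\ref{thm:mixing}\textup{(i)} also hold for independent random variables with arbitrary non-increasing densities on $\R_{\ge0}$, conditioned on an event $\{A\cdot x\le 1\text{ for all }A\in\cA\}$ of positive probability.
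\end{enumerate}
\end{corollary}

\subsubsection*{The connection with involutive walks}
Suppose that $K=\{(s,t)\in[0,1]^2:t\le s^\star\}$, where $\star$ is a concave order reversing involution of $[0,1]$. Put $x=s^\star$. Resampling $t$ chooses it uniformly from $[0,x]$, and the next chord then has length $t^\star$. So alternate updates of the two coordinates perform the uniform involutive walk for $\star$. For the triangle, where $x^\star=1-x$, the eigenvalues are $(-1)^d/(d+1)$ by \cite[\S9]{BW}.

We prove Theorem~\ref{thm:entropy} by bounding $\Ent f$ in terms of the entropies of $f$ on the one- and two-dimensional coordinate sections of $K$. On the planar sections we use the fact that the triangle maximizes the sum of the squares of the singular values. The argument needs this sum, which is $\pi^2/6$, to be less than~$2$.

\subsubsection*{Polynomial weights}
For $a,b>-1$, the weight $\kappa^{(a,b)}$ of~\cite{BW} gives the interval $[y,x]$ the value $y^a(x-y)^b$. The eigenvalues of its involutive walk are $(-1)^d\lambda_d^{(a,b)}$, where
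\[ \lambda^{(a,b)}_d=\binom{a+d}{d}\Big/\binom{a+b+d+1}{d}. \]
The walk for $\kappa^{(0,b)}$ comes from the density $(1-s-t)^b$ on the triangle. Weighting every constraint of a packing polytope in this way removes the factor $\Delta$ from the relaxation time.

\begin{theorem}\label{thm:barrier}
Let $K$ be a packing polytope, let $b>1$, and let $\mu$ have density proportional to $\prod_{A\in\cA}(1-A\cdot x)^b$. The Gibbs sampler for $\mu$ satisfies
\[ n\le\trel\le\Bigl(\frac{b+1}{b-1}\Bigr)^2n. \]
\end{theorem}

\subsubsection*{Down-up walks}
Corollary~\ref{cor:more} and Theorem~\ref{thm:barrier} concern single coordinates. The walk on subsets and supersets in~\cite{BW} moves all coordinates together, and it too has an analogue on every corner.

\begin{definition}
Give $[y,x]\subseteq K$ the weight $\prod_i y_i^a(x_i-y_i)^b$. From $x$, the \emph{$\kappa^{(a,b)}$-weighted down-up walk} chooses $y\le x$ with density proportional to the weight of $[y,x]$. It then steps to $x'\in K$ with $x'\ge y$, chosen with density proportional to the weight of $[y,x']$.
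\end{definition}

This walk is reversible with invariant density proportional to $\prod_ix_i^{a+b+1}$. Let $\rho(K)$ be the norm of its transition operator on functions of mean zero. When $K=[0,1]$ the eigenvalues are
\begin{equation}\label{eq:rho} \rho_d=\lambda_d^{(a,b)}\lambda_d^{(0,b)}. \end{equation}
Together these eigenvalues determine the worst case in all dimensions.

\begin{theorem}\label{thm:downup}
Let $\Lambda$ be the supremum of $\rho(K)$ over all convex corners $K$ of all dimensions. If $b\le0$ then $\Lambda=1$. If $b>0$ then $\Lambda$ is the unique solution in $(\rho_1,1)$ of
\begin{equation}\label{eq:secular}
\sum_{d=1}^\infty\frac{(2d+a+b+2)\rho_d}{\Lambda-\rho_d}=\frac1{1-\Lambda},
\end{equation}
and $(a+b+1)/b\le 1/(1-\Lambda)\le 2(a+b+1)/b$.
\end{theorem}

The walk in which both steps are uniform lies exactly at the threshold.

\begin{theorem}\label{thm:critical}
Let $a=b=0$ and $n\ge2$. The supremum of the relaxation time of the down-up walk, over all convex corners in $\R^n$, lies between $C^{-1}\log n$ and $C\log n$.
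\end{theorem}

\subsubsection*{Earlier work}
Polynomial mixing of the Gibbs sampler on a well-rounded convex body was proved by Laddha and Vempala~\cite{LV} and by Narayanan and Srivastava~\cite{NS}; see~\cite{NRS} for cold starts and~\cite{Fernandez} for improved isoperimetry. Kook and Vempala~\cite{KV} bound the relaxation time by a multiple of $n^3$ times the Poincar\'e constant, for any body containing a unit ball. These results cover bodies that ours do not, but they depend on the rounding and the starting distribution, and do not improve with sparsity. The near-linear bound closest to ours is due to Huber~\cite{Huber}. It treats partial orders of height two and bounded degree, which correspond to the constraints $x_i+x_j\le1$ on a bipartite graph, and it uses monotonicity of the dynamics. Ascolani, Lavenant and Zanella~\cite{ALZ} prove entropy contraction for Gibbs samplers by means of triangular transport maps, as we do. Their constant is a condition number, which is infinite for a uniform measure.

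Our starting point, Proposition~\ref{prop:boundary}, is an entropic and weighted form of a variance inequality of Klartag~\cite{Klartag} for unconditional bodies. The Knothe map~\cite{Knothe} was used to prove related weighted Poincar\'e inequalities in~\cite{CEG}. The down-up walk is a continuous relative of the field dynamics of~\cite{CFYZ}.

Convexity of the state space is essential, and we make no claim about lattice points. The integer solutions of $x_i+x_j\le1$ are the independent sets of a graph, on which the Gibbs sampler can need exponential time even for bounded degree~\cite{DFJ}.

\subsubsection*{Outline}
The boundary inequality is proved in \S\ref{sec:boundary}. In \S\ref{sec:planar} we treat planar corners and deduce Theorem~\ref{thm:entropy}. Theorem~\ref{thm:mixing} and Corollary~\ref{cor:more} are proved in \S\ref{sec:mixing}, and Theorem~\ref{thm:barrier} in \S\ref{sec:barrier}. The down-up walks occupy \S\ref{sec:downup}, which depends only on \S\ref{sec:boundary} and Example~\ref{ex:Km}.

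\section{A boundary inequality}\label{sec:boundary}

For $\gamma>0$, let $\mu_\gamma$ be the probability measure on $K$ with density $Z^{-1}\prod_ix_i^{\gamma-1}$. We need $\gamma=1$ for the Gibbs sampler and $\gamma=a+b+2$ for the down-up walks.

\subsection{Preliminaries}\label{subsec:prelim}
For $s,t>0$ let $\psi(s,t)=s\log(s/t)-s+t$. This function is non-negative and jointly convex. Since $\log u\le u-1$, we have
\begin{equation}\label{eq:young} s\log\theta\le\psi(s,t)+t(\theta-1)\qquad\text{for all }\theta>0. \end{equation}
We also use the variational inequality for entropy: for any probability measure $\mu$ and positive functions $f$ and $J$,
\begin{equation}\label{eq:variational} \mu(f\log J)\le\Ent f+\mu(f)\log\mu(J). \end{equation}
To \emph{linearize} an inequality we put $f=1+\epsilon g$ with $g$ bounded, and let $\epsilon\to0$. After division by $\epsilon^2/2$, the quantities $\Ent f$, $\cE_i(f)$ and $\psi(1+\epsilon s,1+\epsilon t)$ tend to $\Var g$, $\cV_i(g)$ and $(s-t)^2$, respectively.

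Every corner $K$ is the intersection of a decreasing sequence of packing polytopes with no new pairs of neighbours. Indeed, we may take increasing finite subsets of $\cA$ with dense union, and add the inequalities $x_i\le\ell_i(0)$. At each point of $K$ the chord lengths $\ell_i$ converge along this sequence.

Now let $K$ be a packing polytope, and let $\Gamma$ be the union of its facets that lie in hyperplanes $A\cdot x=1$. Let $B_ix\in\Gamma$ be the point obtained from $x$ by replacing $x_i$ with $\ell_i(x)$. On the facet with normal $A$, having surface measure $S$, define
\[ p_i(z)=A_iz_i,\qquad \mathrm{d}\sigma(z)=\frac{\prod_jz_j^{\gamma-1}}{\gamma Z|A|}\dd S(z). \]
Then $\sum_ip_i(z)=1$. Projection along coordinate $i$ multiplies area on this facet by $A_i/|A|$, and $\int_0^{z_i}u^{\gamma-1}\dd u=z_i^\gamma/\gamma$. Therefore $B_i$ sends $\mu_\gamma$ to $p_i\sigma$:
\begin{equation}\label{eq:push} \mu_\gamma(h\circ B_i)=\int_\Gamma h\,p_i\dd\sigma. \end{equation}

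\subsection{The Knothe map}
We recall the construction, because we need the map to be defined on the boundary of $K$.

\begin{lemma}\label{lemma:Knothe}
Let $w_0$ and $w_1$ be probability densities on a corner $K$. Suppose that each is the product of $\prod_jx_j^{\gamma-1}$ and a continuous function on $K$ that is positive in the interior. There is a Borel map $T:K\to K$, defined at every point and preserving the interior, such that
\begin{enumerate}
\item on each chord in direction $i$ through an interior point, $T_i$ is continuous, vanishes at $x_i=0$, and has a continuous positive derivative $\partial_iT_i$ away from the endpoints;
\item $w_0(x)=w_1(T(x))\prod_i\partial_iT_i(x)$ at each interior point $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define $T_i$ as a function of $x_1,\ldots,x_i$, by induction on $i$. Let $\Phi$ be the conditional distribution function of coordinate $i$ under $w_0$, given that the earlier coordinates are $x_1,\ldots,x_{i-1}$. Let $\Psi$ be the same function under $w_1$, given that they are $T_1,\ldots,T_{i-1}$. After cancelling the powers of the earlier coordinates, each is a ratio of integrals over a section of $K$. If both denominators are positive, let $T_i$ be the least $u\ge0$ with $\Psi(u)=\Phi(x_i)$. Otherwise let $T_i=0$. In either case $(T_1,\ldots,T_i,0,\ldots,0)\in K$, because $K$ is closed and down-closed.

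Let $x$ be an interior point. Inductively, $(T_1,\ldots,T_{i-1})$ is interior to the projection of $K$. Each of $\Phi$ and $\Psi$ is then supported on an interval starting at $0$, and has a continuous positive derivative inside that interval. This continues the induction and gives~(i). Multiplying the $n$ identities $\Psi'(T_i)\partial_iT_i=\Phi'(x_i)$ gives~(ii).
\end{proof}

\subsection{Entropy in terms of chords and their endpoints}

\begin{proposition}\label{prop:boundary}
Let $K$ be a packing polytope with the measure $\mu_\gamma$. Let $f$ be continuous and positive on $K$. Let $h$ be a measurable function on $\Gamma$ lying between two positive constants. Then
\[ \Ent f\le\sum_i\cE_i(f)+\gamma\int_\Gamma\sum_ip_i\,\psi(f_i,h)\dd\sigma. \]
\end{proposition}

\begin{proof}
By homogeneity we may assume that $\mu_\gamma(f)=1$. Take $w_0$ and $w_1$ in Lemma~\ref{lemma:Knothe} to be the densities of $f\mu_\gamma$ and $\mu_\gamma$. By part~(ii),
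\[ \log f=\sum_i\log J_i,\qquad\text{where } J_i=(T_i/x_i)^{\gamma-1}\partial_iT_i. \]
Fix a chord in direction $i$ with upper endpoint $z$, and let $\theta_i(z)=T_i(z)/z_i$. On this chord the conditional density of $x_i$ is $\gamma x_i^{\gamma-1}/z_i^\gamma$. By part~(i), the mean of $J_i$ is therefore $\theta_i(z)^\gamma$. Apply~\eqref{eq:variational} on the chord, and then~\eqref{eq:young} with $s=f_i(z)$ and $t=h(z)$. Averaging over the chords by~\eqref{eq:push} gives
\[ \mu_\gamma(f\log J_i)\le\cE_i(f)+\gamma\int_\Gamma p_i\bigl(\psi(f_i,h)+h(\theta_i-1)\bigr)\dd\sigma. \]
The positive parts of the integrands are integrable, since $p_i\theta_i=A_iT_i$ is bounded. We may therefore sum over $i$. On the facet with normal $A$ we have
\[ \sum_ip_i(z)\bigl(\theta_i(z)-1\bigr)=A\cdot T(z)-1\le0, \]
because $T(z)\in K$. The proposition follows.
\end{proof}

Taking $h=f$ and linearizing, we find that each continuous $g$ satisfies
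\begin{equation}\label{eq:Klartag}
\Var g\le\sum_i\Bigl(\cV_i(g)+\gamma\,\mu_\gamma\bigl((g\circ B_i-g_i)^2\bigr)\Bigr).
\end{equation}
The case $\gamma=1$ of~\eqref{eq:Klartag} is the inequality from~\cite{Klartag} mentioned above. For Theorem~\ref{thm:entropy} we cannot take $h=f$, since the $\cE_i(f)$ do not control the boundary values of $f$.

\section{Planar corners and the proof of Theorem~\ref{thm:entropy}}\label{sec:planar}

In this section and the next, $\mu$ is the uniform measure.

\subsection{Involutive walks on an interval}
We use the following case of a theorem of Ricard and Xu~\cite{RX}. On any probability space, if $1<r\le2$ and $u\in\mathrm{L}^r$ has mean $\bar u$, then
\begin{equation}\label{eq:RX} \bar u^2+(r-1)\|u-\bar u\|_r^2\le\|u\|_r^2. \end{equation}

\begin{proposition}\label{prop:planar}
If $f$ is positive and continuous on a convex corner in $\R^2$ then $\Ent f_1+\Ent f_2\le\frac{33}{17}\Ent f$.
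\end{proposition}

\begin{proof}
Rescale the axes so that the corner $Q$ meets each of them in $[0,1]$. Let $\ell_1(t)$ be the length of the horizontal chord at height $t$, and $\ell_2(s)$ the length of the vertical chord at $s$. Let $\nu$ be the product of the two marginals of $\mu$. The density of $\mu$ with respect to $\nu$ is
\[ k(s,t)=\frac{|Q|}{\ell_1(t)\ell_2(s)} \]
on $Q$, and zero elsewhere. By concavity of the chord lengths, $\ell_1(t)\ge1-t$ and $\ell_2(u\ell_1(t))\ge1-u+ut$ for $0\le u\le1$. Substitute $s=u\ell_1(t)$ and $w=1-t$. Since $|Q|\le1$, for $q\ge2$ we obtain
\[ \nu(k^q)=\int_0^1\!\!\int_0^1\Bigl(\frac{|Q|}{\ell_1(t)}\Bigr)^{q-2}\frac{\mathrm{d}u\dd t}{\ell_2(u\ell_1(t))^{q-1}}
\le\int_0^1\!\!\int_0^1\frac{\mathrm{d}u\dd w}{w^{q-2}(1-uw)^{q-1}}. \]
For $q=2$ the right-hand side is $\sum_{d\ge0}(d+1)^{-2}=\pi^2/6$, and equality holds for the triangle. For $q=5/2$, integrating over $u$ and putting $w=\sin^2\vartheta$ gives $4\int_0^{\pi/2}(1+\cos\vartheta)^{-1}\dd\vartheta=4$. Hence
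\[ \nu\bigl(|k-1|^2\bigr)\le\frac{\pi^2}{6}-1<0.645,\qquad \nu\bigl(|k-1|^{5/2}\bigr)\le5. \]
Now take $q=\frac78\cdot2+\frac18\cdot\frac52=\frac{33}{16}$, with conjugate exponent $r=\frac{33}{17}$. By H\"older's inequality,
\[ \|k-1\|_{\mathrm{L}^q(\nu)}\le\bigl(0.645^{7/8}\,5^{1/8}\bigr)^{16/33}<0.92<r-1. \]

Let $u$ be a function of $s$ and $v$ a function of $t$, both bounded and positive. Since $k-1$ integrates to zero in each variable,
\begin{align*}
\mu(uv)&=\bar u\bar v+\nu\bigl((k-1)(u-\bar u)(v-\bar v)\bigr)\\
&\le\bar u\bar v+(r-1)\|u-\bar u\|_r\|v-\bar v\|_r\le\|u\|_r\|v\|_r.
\end{align*}
The last step uses the Cauchy--Schwarz inequality and~\eqref{eq:RX}.

We finish with the usual duality between such inequalities and subadditivity of entropy~\cite{CCE}. Normalize so that $\mu(f)=1$, and take $u=f_2^{1/r}$ and $v=f_1^{1/r}$. Then $\mu(uv)\le1$, so~\eqref{eq:variational} gives $(\Ent f_1+\Ent f_2)/r=\mu(f\log uv)\le\Ent f$.
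\end{proof}

\subsection{From pairs of coordinates to the whole corner}
The boundary term in Proposition~\ref{prop:boundary} compares the means of $f$ on the chords that end at a common point. The next lemma lets us compare them two at a time.

\begin{lemma}\label{lemma:pairs}
Let $I$ be a non-empty finite set. Let $p_i$, $s_i$ and $g_{ij}=g_{ji}$ be positive numbers for $i,j\in I$. Put $p_I=\sum_{i\in I}p_i$ and $s_I=\sum_{i\in I}p_is_i/p_I$. Then
\[ \sum_{i\in I}p_i\psi(s_i,s_I)\le\sum_{i\in I}\sum_{j\in I\setminus\{i\}}p_i\psi(s_i,g_{ij}). \]
\end{lemma}

\begin{proof}
Call the left-hand side $M(I)$. It is zero if $|I|=1$, and for every $t>0$,
\[ \sum_{i\in I}p_i\psi(s_i,t)=M(I)+p_I\psi(s_I,t). \]
Let $I=S\cup\{k\}$ with $k\notin S$. Using this identity for both $I$ and $S$ gives
\[ M(I)\le M(S)+p_S\psi(s_S,t)+p_k\psi(s_k,t). \]
Choose $t=\sum_{j\in S}p_jg_{jk}/p_S$. By joint convexity of $\psi$, and since $p_j\le p_S$, the final two terms sum to at most $\sum_{j\in S}\bigl(p_j\psi(s_j,g_{jk})+p_k\psi(s_k,g_{jk})\bigr)$. The lemma follows by induction on $|I|$.
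\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Suppose first that $K$ is a packing polytope and that $f$ is continuous and positive. Let $f_{ij}$ be the mean of $f$ on the planar section in which only $x_i$ and $x_j$ vary, and let $\cE_{ij}=\Ent f-\Ent f_{ij}$. We write $\cE_i$ for $\cE_i(f)$. Note that $\mu\bigl(\psi(f_i,f_{ij})\bigr)=\cE_{ij}-\cE_i$.

Apply Proposition~\ref{prop:boundary} with $\gamma=1$ and $h=\sum_ip_if_i$. At $z\in\Gamma$, use Lemma~\ref{lemma:pairs} with $I=\{i:p_i(z)>0\}$, $s_i=f_i(z)$ and $g_{ij}=f_{ij}(z)$. Any two elements of $I$ are neighbours. Moreover $\psi(f_i,f_{ij})$ does not depend on $x_i$, so by~\eqref{eq:push} its integral against $p_i\sigma$ is $\cE_{ij}-\cE_i$. Hence
\begin{equation}\label{eq:local}
\Ent f\le\sum_i\cE_i+\sum_{i<j,\ i\sim j}(2\cE_{ij}-\cE_i-\cE_j).
\end{equation}
Almost every planar section is a convex corner. Averaging Proposition~\ref{prop:planar} over the sections gives $2\cE_{ij}-\cE_i-\cE_j\le\frac{33}{17}\cE_{ij}$, that is, $\cE_{ij}\le17(\cE_i+\cE_j)$. Each summand in the second sum in~\eqref{eq:local} is therefore at most $33(\cE_i+\cE_j)$, as required.

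For a general corner and $f$ positive and continuous on $\R^n$, use the approximating polytopes of \S\ref{subsec:prelim} and dominated convergence. A bounded $f\ge0$ is an $\mathrm{L}^1$ limit of uniformly bounded functions of this kind. For unbounded $f$, apply the result to $\min(f,N)$ and let $N\to\infty$.
\end{proof}

\section{Mixing from an arbitrary state and the proof of Theorem~\ref{thm:mixing}}\label{sec:mixing}

\subsection{The upper bound}
A point mass has infinite relative entropy, so we begin by showing that a short run of the chain makes the entropy small.

\begin{lemma}\label{lemma:burn}
Start at any point of $K$ and update the coordinates in a fixed order $i_1,\ldots,i_{2t}$, in which every index occurs in each half. The resulting state has relative entropy at most $n(2t+\log(n+1))$ with respect to $\mu$.
\end{lemma}

\begin{proof}
Let $X^{(r)}$ be the state after $r$ updates. Update $r$ sets coordinate $i=i_r$ to $U_r\ell_i(X^{(r-1)})$, where the $U_r$ are independent and uniform on $[0,1]$. Fix $A\in\cA$ and let $s_r=1-A\cdot X^{(r)}$. Since $A_i\ell_i(X^{(r-1)})\le s_{r-1}+A_iX_i^{(r-1)}$, we have
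\[ s_r\ge(1-U_r)\bigl(s_{r-1}+A_iX^{(r-1)}_i\bigr). \]
At least one of $s_0,A_1X_1^{(0)},\ldots,A_nX^{(0)}_n$ is at least $1/(n+1)$, because their sum is~$1$. Considering the first update of the relevant coordinate, we get
\[ s_r\ge\eta:=\frac1{n+1}\prod_{j=1}^{2t}(1-U_j)\qquad\text{for } t\le r\le2t. \]
This holds for all $A$, so $X^{(r)}\in(1-\eta)K$. By convexity $\ell_i(X^{(r)})\ge\eta\,\ell_i(0)$ for all~$i$.

Let $r_i>t$ be the time of the last update of coordinate $i$, and condition on the $U_r$ with $r\notin\{r_1,\ldots,r_n\}$. List the coordinates of $X^{(2t)}$ in increasing order of $r_i$. Given the earlier ones, coordinate $i$ is uniform on an interval of length $\ell_i(X^{(r_i-1)})$. Since $|K|\le\prod_i\ell_i(0)$, the conditional density of $X^{(2t)}$ with respect to $\mu$, evaluated at $X^{(2t)}$, is at most $\eta^{-n}$. Relative entropy is convex, so the unconditional relative entropy is at most $n\,\E\log(1/\eta)=n(2t+\log(n+1))$.
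\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}\textup{(i)}]
Linearizing Theorem~\ref{thm:entropy} gives the bound on $\trel$. Let $M=\max_i(1+33d_i)/\pi_i$. For either choice of the $\pi_i$ we have $M\le33n^2$. One step of the chain sends the density $f$ to $\sum_i\pi_if_i$. By convexity and Theorem~\ref{thm:entropy},
\[ \Ent\Bigl(\sum_i\pi_if_i\Bigr)\le\Ent f-\sum_i\pi_i\cE_i(f)\le\Bigl(1-\frac1M\Bigr)\Ent f. \]
Let $t=\lceil M\log(4n/\epsilon)\rceil$. Since each $\pi_i\ge1/M$, the first $2t$ indices satisfy the hypothesis of Lemma~\ref{lemma:burn} except with probability at most $\epsilon/2$. Condition on such a sequence of indices, and put $D=n(2t+\log(n+1))$. By Pinsker's inequality, after $\lceil M\log(2D/\epsilon^2)\rceil$ further steps the distance from $\mu$ is at most $\epsilon/2$. The total number of steps is at most $CM\log(n/\epsilon)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:more}]
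The coordinate chords of an unconditional body are symmetric. Thus the absolute values of the coordinates perform the Gibbs sampler on a convex corner, and each update draws an independent uniform sign. Under the hypothesis of Lemma~\ref{lemma:burn} all the signs are refreshed. So the previous proof gives~(i).

For~(ii), let $W_i$ be the distribution function of the $i$th variable and put $u_i=W_i(x_i)$. The inverse of $W_i$ is convex and increasing on $[0,1)$. Hence each condition $A\cdot x\le1$ becomes a convex down-closed condition on those $u_i$ with $A_i>0$. The conditioned vector $u$ is therefore uniform on a convex corner with no new pairs of neighbours. A change of variables made separately in each coordinate preserves both the Gibbs sampler and the entropies.
\end{proof}

\subsection{The lower bound}
One family of polytopes supplies all the lower bounds that grow with the dimension or with $\Delta$.

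\begin{example}\label{ex:Km}
Let
\[ K_m=\{(x,x')\in\R^m_{\ge0}\times\R^m_{\ge0}:x_i+x'_j\le1\text{ for all }i,j\}. \]
Here $\Delta=m$. Let $\tau=\max_ix_i$. Under $\mu_\gamma$, the density of $\tau$ is proportional to $\tau^{m\gamma-1}(1-\tau)^{m\gamma}$. Hence $\sqrt m(\tau-\frac12)$ converges, with all its moments, to a centred normal variable of variance $1/(8\gamma)$. Given $\tau$, one of the $x_i$ equals $\tau$, and the other $2m-1$ coordinates are independent. They are distributed as $\tau X$ in the first block and $(1-\tau)X$ in the second, where $X$ has density $\gamma x^{\gamma-1}$ on $[0,1]$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}\textup{(ii)}]
Put $m=\Delta$ and $k=\lfloor n/2m\rfloor$. Let $K$ be the product of $k$ copies of $K_m$ and a cube. In one copy,
\[ \Var\tau=\frac{m}{2(2m+1)^2}\ge\frac1{18m}. \]
Let $\tau_2$ be the second largest of the $x_i$, taken to be $0$ if $m=1$. Then
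\[ \sum_i\cV_i(\tau)\le\sum_{i=1}^m\mu\Bigl(\bigl(\tau-\max_{j\ne i}x_j\bigr)^2\Bigr)=\mu\bigl((\tau-\tau_2)^2\bigr)\le\frac2{m^2}. \]
Thus $\trel\ge nm/36$. We also have the standard bound $\tmix(\frac14)\ge(\trel-1)\log2$, which follows by interpolating between $\mathrm{L}^1$ and $\mathrm{L}^\infty$. Since $\tmix(\frac14)\ge1$, this settles the case where $k$ is below any fixed constant.

For large $k$, truncate $\sqrt m(\tau-\frac12)$ to $[-1,1]$, subtract its mean and divide by~$2$. The resulting function $g$ on $K_m$ has $|g|\le1$ and $\sum_i\cV_i(g)\le1/m$. Moreover $\mu(g^2)\ge\alpha$ for an absolute constant $\alpha>0$. Let $S_u$ be the semigroup in which each coordinate is updated at rate $1$. Jensen's inequality for the spectral measure of $g$ gives $\mu(gS_ug)\ge\alpha e^{-u/(\alpha m)}$.

Start the $k$ copies independently with density $1+g$, and run until time $u=\alpha m\log(\alpha\sqrt k/6)$. The sum of $g$ over the copies then has mean at least $6\sqrt k$. In equilibrium it has mean $0$, and in both cases its variance is at most $k$. By Chebyshev's inequality the distance from equilibrium is at least $\frac79$. The number of updates made is Poisson with mean $nu$. So if $\tmix(\frac14)\le nu/2$, the distance is at most $\frac14+4/(nu)$. For large $k$ this is a contradiction, and so $\tmix(\frac14)>nu/2$.
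\end{proof}

\section{The polynomially weighted Gibbs sampler}\label{sec:barrier}

In this section $\mu$ has density proportional to $e^{-V}$, where $V=-b\sum_{A}\log(1-A\cdot x)$ and $b>1$. The function $V$ is convex. On a chord $[0,\ell]$ in direction $i$ through an interior point, write primes for derivatives in $x_i$. Since all the $A_i$ are non-negative,
\begin{equation}\label{eq:V} V'>0,\qquad V''\le (V')^2/b,\qquad e^{-V(\ell)}=0. \end{equation}
For a continuous function $g$ on the chord, define
\[ (R_ig)(x)=e^{V(x)}\int_x^\ell g\,V'e^{-V}. \]
This is an average of the values of $g$ above $x$. It takes the place of $g\circ B_i$.

\begin{lemma}\label{lemma:Hardy}
In $\mathrm{L}^2([0,\ell],e^{-V})$ we have $\|g-R_ig\|\le\frac{b+1}{b-1}\|g\|$.
\end{lemma}

\begin{proof}
Let $h=R_ig$, so that $g-h=-h'/V'$. Integrating by parts and using~\eqref{eq:V},
\[ 2\langle h,g-h\rangle=-\int_0^\ell(h^2)'\frac{e^{-V}}{V'}\ge-\int_0^\ell h^2\Bigl(1+\frac{V''}{(V')^2}\Bigr)e^{-V}\ge-\Bigl(1+\frac1b\Bigr)\|h\|^2. \]
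Here the boundary term at $\ell$ vanishes and that at $0$ is non-negative. Expanding $\|h+(g-h)\|^2$ now gives
\[ \|g-h\|^2-\|g\|^2\le\|h\|^2/b\le\bigl(\|g-h\|+\|g\|\bigr)^2/b. \]
Cancel the factor $\|g-h\|+\|g\|$ and rearrange.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Let $f$ be continuous and positive with $\mu(f)=1$, and let $T$ be the map in Lemma~\ref{lemma:Knothe} for $f\mu$ and $\mu$. By convexity of $V$,
\[ \log f=V-V\circ T+\sum_i\log\partial_iT_i\le\sum_i\bigl(\log\partial_iT_i-(T_i-x_i)\partial_iV\bigr). \]
On each chord $T_i-x_i=\int_0^{x_i}(\partial_iT_i-1)$. Hence, by Fubini's Theorem,
\[ \mu\bigl(f(T_i-x_i)\partial_iV\bigr)=\mu\bigl((\partial_iT_i-1)R_if\bigr). \]
Now~\eqref{eq:young} gives $\Ent f\le\sum_i\mu\bigl(\psi(f,R_if)\bigr)$. Linearizing, we obtain $\Var g\le\sum_i\mu\bigl((g-R_ig)^2\bigr)$ for continuous $g$. Since $R_i$ fixes constants, we may apply Lemma~\ref{lemma:Hardy} to $g-g_i$ on each chord. This yields
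\[ \Var g\le\Bigl(\frac{b+1}{b-1}\Bigr)^2\sum_i\cV_i(g), \]
which extends to $\mathrm{L}^2(\mu)$ by density and gives the upper bound. The lower bound follows by taking $g=x_1$.
\end{proof}

\section{The $\kappa^{(a,b)}$-weighted down-up walk}\label{sec:downup}

Put $\gamma=a+b+2$. Let $X$ have law $\mu_\gamma$ on $K$, and let $Y$ be the result of a down-step from $X$. Thus $Y_i=X_iU_i$, where the $U_i$ are independent of each other and of $X$, with density proportional to $u^a(1-u)^b$. Let $(Hf)(x)=\E[f(Y)\mid X=x]$. The transition operator of the down-up walk is $HH^*$. Since $\Var f(Y)=\Var(Hf)+\E\Var(f(Y)\mid X)$, we have
\begin{equation}\label{eq:ratio}
\frac{\rho(K)}{1-\rho(K)}=\sup_f\frac{\Var(Hf)}{\E\Var(f(Y)\mid X)}.
\end{equation}
By density it is enough to take non-constant polynomials $f$. For these, $Hf$ and $\Var(f(Y)\mid X=x)$ are polynomials that do not depend on $K$. So, by \S\ref{subsec:prelim}, upper bounds on~\eqref{eq:ratio} need only be proved for packing polytopes.

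\subsection{Spectrum on the interval}
Take $K=[0,1]$. For a polynomial $F$ with $G=HF$, define
\[ \cN(F)=\Var G(X)+\gamma\bigl(G(1)-\E G(X)\bigr)^2,\qquad\cD(F)=\E\Var(F(Y)\mid X). \]
Let $R$ be the supremum of $\cN(F)/\cD(F)$ over non-constant $F$.

\begin{lemma}\label{lemma:interval}
We have $\cD(F)\ge(1-\rho_1)\Var F(Y)$. If $b\le0$ then $R=\infty$. If $b>0$ then~\eqref{eq:secular} has a unique solution $s\in(\rho_1,1)$, and $R=s/(1-s)$. Moreover $(a+b+1)/b\le1/(1-s)\le2(a+b+1)/b$.
\end{lemma}

\begin{proof}
By the beta integral, $H$ sends $y^d$ to $\lambda_d^{(a,b)}x^d$, as in \cite[\S9]{BW}. Similarly $H^*$ sends $(1-x)^d$ to $\lambda_d^{(0,b)}(1-y)^d$. Let $\varphi_d$ and $\chi_d$ be the orthonormal polynomials for $Y$ and $X$. Since both operators preserve degree, we may choose the signs so that $H\varphi_d=\sqrt{\rho_d}\,\chi_d$ and $\chi_d(1)>0$. This proves~\eqref{eq:rho}.

The polynomial $\chi_d$ is a multiple of the Jacobi polynomial $P_d^{(0,\gamma-1)}(2x-1)$. The latter takes the value $1$ at $x=1$ and has squared norm $\gamma/(2d+\gamma)$. So $\gamma\chi_d(1)^2=2d+\gamma$. For $F=\sum_dF_d\varphi_d$ it follows that
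\[ \cN(F)=\sum_{d\ge1}\rho_dF_d^2+\Bigl(\sum_{d\ge1}\sqrt{(2d+\gamma)\rho_d}\,F_d\Bigr)^2,\qquad\cD(F)=\sum_{d\ge1}(1-\rho_d)F_d^2. \]
The $\rho_d$ are strictly decreasing, which gives the first claim. For $0<s<1$, the inequality $\cN(F)\le\frac s{1-s}\cD(F)$ reads
\[ \Bigl(\sum_{d\ge1}\sqrt{(2d+\gamma)\rho_d}\,F_d\Bigr)^2\le\sum_{d\ge1}\frac{s-\rho_d}{1-s}F_d^2. \]
By the Cauchy--Schwarz inequality and its case of equality, this holds for all $F$ if and only if $s>\rho_1$ and
\[ (1-s)\sum_{d\ge1}\frac{(2d+\gamma)\rho_d}{s-\rho_d}\le1. \]
Since $\rho_d$ has order $d^{-2b-2}$, the series diverges if $b\le0$. If $b>0$ then the left-hand side decreases continuously from $\infty$ to $0$ on $(\rho_1,1)$. This determines $R$.

Finally let $b>0$ and $t_d=(d+a+1)(d+1)\rho_d$. Then $t_{d-1}-t_d=b(2d+\gamma)\rho_d$ and $t_d\to0$, so $\sum_{d\ge1}(2d+\gamma)\rho_d=(a+1)/b$. The solution $s$ therefore satisfies
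\[ \frac{a+1}{bs}\le\frac1{1-s}\le\frac{a+1}{b(s-\rho_1)}. \]
Rearranging, and using $\rho_1<\frac12$, gives the stated bounds.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:downup}}
By Lemma~\ref{lemma:interval}, it suffices to show that the supremum of~\eqref{eq:ratio} over all corners is $R$.

For the upper bound, let $K$ be a packing polytope, let $f$ be a polynomial and put $g=Hf$. Fix all coordinates of $x$ except $x_i$. Let $F(y_i)$ be the mean of $f(Y)$ over the $U_j$ with $j\ne i$, so that $g(x)=\E F(x_iU_i)$. After rescaling the chord to $[0,1]$, its contribution to the right-hand side of~\eqref{eq:Klartag} is $\cN(F)$, which is at most $R\,\cD(F)$. Hence
\[ \Var g\le R\sum_i\E\Var\bigl(\E[f(Y)\mid X,U_i]\bigm|X\bigr). \]
Given $X$, the centred variables $\E[f(Y)\mid X,U_i]-g(X)$ are projections of $f(Y)-g(X)$ onto mutually orthogonal subspaces. So the sum is at most $\E\Var(f(Y)\mid X)$, by Bessel's inequality.

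For the lower bound, fix a non-constant polynomial $F$ in one variable and let $G=HF$. On the polytope $K_m$ of Example~\ref{ex:Km}, take
\[ f(y,y')=\sum_iF(2y_i)-\sum_jF(2y_j'). \]
Then $Hf=\sum_iG(2x_i)-\sum_jG(2x'_j)$. Let $e(\ell)=\int_0^1G(\ell x)\gamma x^{\gamma-1}\dd x$, and let $v$ be the variance of $G$ for the density $\gamma x^{\gamma-1}$. Integration by parts gives $e'(1)=\gamma(G(1)-e(1))$. By Example~\ref{ex:Km},
\[ \E[Hf\mid\tau]=m\bigl(e(2\tau)-e(2-2\tau)\bigr)+O(1). \]
As $m\to\infty$, this has variance
\[ \frac{16m^2e'(1)^2}{8m\gamma}+o(m)=2m\gamma\bigl(G(1)-e(1)\bigr)^2+o(m). \]
The same example shows that $\E\Var(Hf\mid\tau)=2mv+o(m)$. Adding these, $\Var(Hf)=2m\,\cN(F)+o(m)$. Similarly the denominator in~\eqref{eq:ratio} is $2m\,\cD(F)+o(m)$. The quotient tends to $\cN(F)/\cD(F)$, and $F$ was arbitrary. \qed

\subsection{The uniform walk and the proof of Theorem~\ref{thm:critical}}
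Now $a=b=0$, so $\gamma=2$ and $\rho_1=\frac14$, and the $U_i$ are uniform. The series in Lemma~\ref{lemma:interval} diverges logarithmically. We cut off the divergence by keeping the down-step away from its starting point.

\subsubsection*{Upper bound}
Let $K$ be a packing polytope, let $f$ be a polynomial and put $g=Hf$ and $v(x)=\Var(f(Y)\mid X=x)$. Let $\epsilon=1/(2n)$, and let $\Omega$ be the event that $U_j\le1-\epsilon$ for all $j$. It has probability at least $\frac12$. Let $\tilde g(x)=g((1-\epsilon)x)$. This is the mean of $f(Y)$ given $X=x$ and $\Omega$, so
\begin{equation}\label{eq:close} (\tilde g-g)^2\le2v. \end{equation}

Fix $x$. Let $F_i(y_i)$ be the mean of $f(Y)$ over the $U_j$ with $j\ne i$, each conditioned to be at most $1-\epsilon$. Let $v_i(x)=\Var F_i(x_iU_i)$, where $U_i$ is not conditioned. We claim that
\begin{equation}\label{eq:Bessel} \sum_iv_i\le8v. \end{equation}
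Bound $v_i$ by the mean of $(F_i(x_iU_i)-\tilde g(x))^2$, and split according to the value of $U_i$. The parts with $U_i\le1-\epsilon$ sum to at most $\Var(f(Y)\mid X=x,\Omega)\le2v$, by Bessel's inequality. The part with $U_i>1-\epsilon$ is at most twice the integral of $(f(Y)-\tilde g(x))^2$ over the event that $U_i$ alone exceeds $1-\epsilon$. These $n$ events are disjoint. So by~\eqref{eq:close} these parts sum to at most $2(v+2v)$, proving~\eqref{eq:Bessel}.

Next consider a chord in direction $i$, rescaled to $[0,1]$, and write $F$ for the rescaled $F_i$. On the chord, $\tilde g$ is $\widetilde G(x)=\E[F(xU)\mid U\le1-\epsilon]$, and the mean of $v_i$ is $\cD(F)$. In one dimension $Y$ has density $2(1-y)$. Subtracting a constant, we may assume that $\E F(Y)=0$. Then $\E\widetilde G(X)^2\le2\E F(Y)^2$ and, by the Cauchy--Schwarz inequality,
\[ \widetilde G(1)^2\le4\,\E F(Y)^2\int_0^{1-\epsilon}\frac{\mathrm{d}y}{2(1-y)}=2\log(2n)\,\E F(Y)^2. \]
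By Lemma~\ref{lemma:interval}, $\E F(Y)^2\le\frac43\cD(F)$. So the chord contributes at most $C\cD(F)\log n$ to the right-hand side of~\eqref{eq:Klartag} for $\tilde g$. With~\eqref{eq:Bessel} this gives $\Var\tilde g\le C\mu_2(v)\log n$. By~\eqref{eq:close} the same bound holds for $\Var g$, and~\eqref{eq:ratio} completes the proof.

\subsubsection*{Lower bound}
Since $\trel\ge1$, we may assume that $n$ is large. Take $K_m$ with $m=\lfloor n/2\rfloor$, multiplied by an interval if $n$ is odd. Put $\ell=1-\tau$. Given $\tau$, the coordinates $Y_j'$ in the second block are independent, with density $2(\ell-y)/\ell^2$ on $[0,\ell]$.

Let $\delta=m^{-1/4}$. Define $F(y)=1/(\frac12-y)$ for $0\le y\le\frac12-\delta$, and $F(y)=0$ otherwise. Let $L=\int F=\log(1/(2\delta))$, and take $f=\sum_jF(y'_j)$ in~\eqref{eq:ratio}. We have $\E[f\mid\tau]=m\,e(\ell)$, where
\[ e(\ell)=\frac2{\ell^2}\Bigl(\bigl(\ell-\tfrac12\bigr)L+\tfrac12-\delta\Bigr)\qquad\text{for }\ell\ge\tfrac12-\delta. \]
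Thus $e'(\ell)=8L+O(1)$ for $|\ell-\frac12|\le m^{-1/2}$. Since $\sqrt m(\ell-\frac12)$ has a non-degenerate normal limit,
\[ \Var(Hf)\ge m^2\Var e(\ell)\ge C^{-1}mL^2. \]
On the other hand, $\E\ell^{-4}=O(1)$ and $\E(\ell-\frac12)^2=O(1/m)$. So at any $y\le\frac12-\delta$ the density of $Y_1'$ is at most
\[ \E\Bigl[2\ell^{-2}\bigl(\tfrac12-y+|\ell-\tfrac12|\bigr)\Bigr]\le C\bigl(\tfrac12-y\bigr). \]
The denominator in~\eqref{eq:ratio} is therefore at most $m\,\E F(Y_1')^2\le CmL$. The quotient is at least $C^{-1}L$, and $L$ has order $\log n$. \qed

\end{document}
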